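\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\ff}{\mathbb F}
\newcommand{\aff}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\mo}{\mathcal O}
\newcommand{\ml}{\mathcal L}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\spec}{Spec}

\title{Euler characteristics of $\zp$-towers in higher dimension}
\author{Claude}
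\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the analogue of Wan's genus stability conjecture fails in every dimension $\geq2$ and every characteristic $p$:
the point counts of an arbitrary curve, or of an arbitrary hypersurface in a torus, over $\ff_p$
occur in the Euler characteristics of a $\zp$-tower defined by an ordinary abelian scheme.
\end{abstract}

\section{Introduction}
Wan conjectured that the genus grows regularly in a $p$-adic tower of curves which comes from geometry.
Let $U$ be a smooth curve over a finite field of characteristic $p$
and $\cdots\to U_2\to U_1\to U_0=U$ a $\zp$-tower, that is, a compatible system of geometrically connected \'etale Galois coverings with groups $\zz/p^n$.
In general the genus of $U_n$ can grow arbitrarily fast \cite{KW}.
The conjecture predicts that it is a polynomial in $p^n$ for large $n$
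if the tower is cut out by the $p$-adic \'etale cohomology of an ordinary smooth proper family \cite[Conjecture 5.2]{W}.

Kramer-Miller proved a slightly weaker regularity for the rank one towers attached to an irreducible overconvergent $F$-isocrystal with integral slopes \cite{Kr}.
Let us call a sequence {\it stable} if, for some $r\geq1$, it is given for large $n$ by a polynomial in $p^n$ on each residue class of $n$ modulo $r$.
His theorem says that the genus is stable in this sense.

For a $\zp$-tower over a smooth variety $U$ of higher dimension,
the role of the genus is played by the $\ell$-adic Euler characteristic $\chi_c(U_n)$, which is minus the degree of the zeta function of $U_n$.
We identify the tower with its character $\rho:\pi_1(U)\to\zp$ and put
\begin{equation}\label{en}
e_n(\rho)=\frac{\chi_c(U_n)-\chi_c(U_{n-1})}{p^n-p^{n-1}}.
\end{equation}
This is the average of the Euler characteristics of the rank one sheaves on $U$ attached to the faithful characters of $\zz/p^n$.
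Liu and Wei computed it for the tower over $\gm^d$ defined by a Laurent polynomial which is non-degenerate with respect to its Newton polyhedron \cite{LWei}.
In that case $e_n(\rho)$ is a constant multiple of $p^{dn}$, so $\chi_c(U_n)$ is stable.
The Newton polygons in these towers are studied in \cite{LWan} and \cite{R}.

Wan states his conjecture for curves only, and to our knowledge it has not been decided whether towers of geometric origin are stable in higher dimension.
We show that they are not.
We consider two classes of towers.
A tower is {\it of Teichm\"uller type} if it is defined by an Artin--Schreier--Witt equation $Fy-y=\sum_jc_j[g_j]$,
where the sum is finite, the $c_j$ are integers and the $[g_j]$ are Teichm\"uller lifts of regular functions on $U$.
It is {\it of Igusa type} if there is an abelian scheme $f:A\to U$ with ordinary fibers such that $\rho$ is the composite
$$
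\rho_A:\pi_1(U)\xrightarrow{\ \det R^1f_*\zp\ }\zp^\times\longrightarrow\zp^\times/(\text{torsion})\cong\zp.
$$

\begin{thm}\label{main}
Let $p$ be a prime number, $d\geq1$ an integer, and $Y$ a hypersurface in $\gm^d$ over $\ff_p$, possibly singular or reducible.
\begin{enumerate}
\item
There exist a tower $\rho$ of Teichm\"uller type over $\aff^{d+1}_{\ff_p}$ and an integer $N$ such that, for every $n\geq1$ and $q=p^n$,
$$
(-1)^{d+1}e_n(\rho)=\bigl(N(q-1)-1\bigr)^{d+1}-(p+1)p^{d+1}\bigl((q-1)^d+\#Y(\ff_q)\bigr).
$$
\item
There exist a finite extension $k$ of $\ff_p$, a tower $\rho$ of Igusa type over $\aff^{d+1}_k$ and an integer $N$ such that, for every $n\geq1$,
$$
(-1)^{d+1}e_n(\rho)=\bigl(N(q-1)-1\bigr)^{d+1}-(p^2+p)^{d+1}\bigl((q-1)^d+\#Y(\ff_q)\bigr).
$$
Here $q=p^n$ if $p$ is odd and $q=2^{n+1}$ if $p=2$.
\end{enumerate}
\end{thm}

If the base is not required to be an affine space, every curve already appears in a tower over a surface.

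\begin{thm}\label{main surface}
Let $C$ be a smooth projective geometrically connected curve over $\ff_p$.
For each of the two types, there exist a smooth affine surface over a finite field, a tower $\rho$ of that type over it,
a quadratic polynomial $G\in\zz[T]$ and a periodic function $\delta$ such that
$$
e_n(\rho)=G(q)-2\,\#C(\ff_q)+\delta(n)
$$
for every $n\geq1$, with $q$ as in the corresponding part of Theorem \ref{main}.
\end{thm}

\begin{cor}\label{unstable}
For every $p$, there exist towers of Teichm\"uller type and towers of Igusa type for which $\chi_c(U_n)$ is not stable,
both over a smooth affine surface and over every affine space of dimension $\geq3$.
\end{cor}

Dividing by the torsion in the definition of $\rho_A$ does not take us out of the class of towers considered by Wan.
If we replace $A$ by $A^{p-1}$ (by $A^2$ if $p=2$), then the determinant character takes values in a torsion free subgroup of $\zp^\times$,
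and its reductions modulo the powers of $p$ cut out the same tower up to a shift of the numbering.
Our results say nothing against the conjecture for curves.

The idea of the proof is as follows.
We start from a tower $\rho_0$ over $\aff^1$ whose reduction modulo $p^n$ has Swan conductor $m=c(q-1)$ at infinity, for a constant $c$ prime to $p$.
We take fixed functions $g_j$ and form $\rho=\sum_jc_j\,g_j^*\rho_0$.
Near the boundary, $\rho$ modulo $p^n$ is ramified in the same way as the Artin--Schreier character of the function $h=\sum_jc_jg_j^m$.
We choose the $g_j$ so that the singular points of $h$ at infinity are the $m$-torsion points $\zeta$ of a torus,
and so that the singularity at $\zeta$ is worse exactly when $\zeta^c$ lies on $Y$.
Since $\zeta^c$ runs through the $\ff_q$-points of the torus, the worse singularities count $Y(\ff_q)$.
The number of singular points grows with $n$, but each of them is removed by a number of blowups independent of $n$.
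After that the ramification is clean in the sense of Kato, and the Euler characteristic is a Chern number by a theorem of Kato, Saito and Abbes--Saito.

For Artin--Schreier sheaves on an affine space, the effect of isolated singularities at infinity on the Euler characteristic was studied by Garc\'ia L\'opez \cite{GL}.
Proposition \ref{formula} below is a formula of this kind for characters of order $p^n$.

Section \ref{witt} recalls the ramification theory of Witt vectors and derives the criterion for cleanliness which we use.
Section \ref{blowup} contains the local computation at the singular points.
The two towers over $\aff^1$ are constructed in Section \ref{line}, and the results above are proved in Section \ref{euler}.

Throughout, $k$ is a perfect field of characteristic $p$ and $\ell\neq p$ is a prime number.
Euler characteristics are taken with compact support over an algebraic closure $\bar k$.

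\section{Witt vectors and clean ramification}\label{witt}

In this section $k$ is algebraically closed and $n\geq1$ is fixed.
For an $\ff_p$-algebra $A$, let $F$ be the endomorphism $(a_0,\ldots,a_{n-1})\mapsto(a_0^p,\ldots,a_{n-1}^p)$ of $W_n(A)$.
Artin--Schreier--Witt theory gives an isomorphism
$$
W_n(A)/(F-1)W_n(A)\cong H^1(\spec A,\zz/p^n),\qquad a\mapsto\xi_a.
$$
By pullback, $\xi_a$ is also defined on any $\ff_p$-scheme $U$ for $a\in W_n(\Gamma(U,\mo_U))$.
We write $\omega$ for the map $F^{n-1}d$, that is,
$$
\omega(a)=\sum_{i=0}^{n-1}a_i^{p^{n-1-i}-1}da_i\in\Omega^1_A.
$$
It is additive and functorial in $A$, and $\omega(Fa)=0$.

Let $\mo_K$ be the henselization of the local ring of a smooth $k$-variety at the generic point of a prime divisor.
Let $\mathfrak m$ be its maximal ideal and $K$ its fraction field.
For an integer $r\geq0$, we put
\begin{align*}
\fil_rW_n(K)&=\{a\mid p^{n-1-i}\ord(a_i)\geq-r\text{ for every }i\},\\
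\fil_r\Omega^1_K&=\mathfrak m^{-r}\Omega^1_{\mo_K}(\log).
\end{align*}
The first is a subgroup of $W_n(K)$ \cite{B}, and $\omega$ maps it into the second.
For $r\geq1$, a form in $\fil_r\Omega^1_K\setminus\fil_{r-1}\Omega^1_K$ is said to have {\it logarithmic pole order} $r$.
The {\it Swan conductor} $\sw(\xi)$ of $\xi\in H^1(K,\zz/p^n)$ is the least $r$ such that $\xi=\xi_a$ for some $a\in\fil_rW_n(K)$.
On a curve it is the classical Swan conductor.

\begin{thm}[{\cite[\S3]{K1}, \cite[\S10]{AS2}}]\label{rsw}
Assume that $r=\sw(\xi)\geq1$ and write $\xi=\xi_a$ with $a\in\fil_rW_n(K)$.
Then the class of $-\omega(a)$ in $\fil_r\Omega^1_K/\fil_{r-1}\Omega^1_K$ is nonzero and depends only on $\xi$.
\end{thm}

This class is the {\it refined Swan conductor} $\rsw(\xi)$.
We shall have to compute it from a Witt vector which is not an optimal representative.
The next lemma allows this. The same observation underlies the invariant of \cite{KLS}.

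\begin{lem}\label{nonoptimal}
Let $a\in\fil_MW_n(K)$, and assume that $\omega(a)$ has logarithmic pole order $r>M/p$.
Then $\sw(\xi_a)=r$, and $\rsw(\xi_a)$ is the class of $-\omega(a)$.
\end{lem}
\begin{proof}
We put $r'=\sw(\xi_a)\leq M$ and write $a=a'+(F-1)b$ with $a'\in\fil_{r'}W_n(K)$.
Let $j\geq0$ be minimal with $b\in\fil_jW_n(K)$.
If $j\geq1$, then $b$ lies in $\fil_{pj-1}W_n(K)$ and $Fb$ does not, so $(F-1)b$ does not either.
Since $(F-1)b\in\fil_MW_n(K)$, we get $pj\leq M$. Thus $j<r$ in any case.
Hence
$$
\omega(a')=\omega(a)+\omega(b)\equiv\omega(a)\mod\fil_{r-1}\Omega^1_K,
$$
and $\omega(a')$ has logarithmic pole order $r$.
In particular $r'\geq1$, and Theorem \ref{rsw} applied to $a'$ gives both assertions.
\end{proof}

For $\xi\in H^1(U,\zz/p^n)$, we denote by $\ml_\xi$ the rank one sheaf obtained from $\xi$ by an injection $\zz/p^n\to\qlbar^\times$.
Every statement below holds for every choice of the injection.

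\begin{thm}[{\cite[Theorem 4.2.6]{AS1}, cf.\ \cite{K2}, \cite{S}}]\label{clean}
Let $X$ be a smooth projective variety of dimension $d+1$ over $k$,
$D=\sum_iD_i$ a divisor with simple normal crossings, $U=X\setminus D$ and $\xi\in H^1(U,\zz/p^n)$.
Assume that the Swan conductor $r_i$ of $\xi$ along $D_i$ is positive for every $i$, and put $R=\sum_ir_iD_i$.
Assume that $\xi$ is clean, that is, its refined Swan conductors are the generic values of a nowhere vanishing section of $\Omega^1_X(\log D)(R)|_D$.
Then
$$
\chi_c(U,\ml_\xi)=(-1)^{d+1}\deg c_{d+1}\bigl(\Omega^1_X(\log D)(R)\bigr).
$$
\end{thm}

\begin{cor}\label{criterion}
Let $X$, $D$ and $U$ be as above.
Let $a\in W_n(\Gamma(U,\mo_U))$ be a Witt vector which lies in $\fil_M$ along every $D_i$.
Let $R=\sum_ir_iD_i$ be a divisor with $r_i>M/p$ for every $i$.
Assume that $\omega(a)$ is a section of $\Omega^1_X(\log D)(R)$ without zero on $D$.
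Then the Swan conductor of $\xi_a$ along $D_i$ is $r_i$, and the formula in Theorem \ref{clean} holds for $\xi_a$.
\end{cor}
\begin{proof}
By Lemma \ref{nonoptimal}, the Swan conductors are the $r_i$ and the refined Swan conductors are the generic values of $-\omega(a)|_D$.
So $\xi_a$ is clean.
\end{proof}

On the affine line, an optimal representative can be chosen globally.

\begin{lem}\label{polynomial}
Assume that $\xi\in H^1(\aff^1_k,\zz/p^n)$ has Swan conductor $m\geq1$ at infinity.
Then $\xi=\xi_a$ for some $a\in W_n(k[T])$ such that $p^{n-1-i}\deg a_i\leq m$ for every $i$ and
$$
\omega(a)=\sum_{i=1}^m\gamma_iT^{i-1}dT,\qquad\gamma_i\in k,\quad\gamma_m\neq0.
$$
\end{lem}
\begin{proof}
Let $K$ be the henselian local field at infinity, and write $\xi=\xi_{a'}$ with $a'\in W_n(k[T])$.
There is $b\in W_n(K)$ such that $a=a'-(F-1)b$ lies in $\fil_mW_n(K)$.
From $K=k[T]+\mo_K$ we get $W_n(K)=W_n(k[T])+W_n(\mo_K)$ by induction on $n$.
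Since $(F-1)W_n(\mo_K)\subset\fil_0W_n(K)$, we may take $b$ in $W_n(k[T])$.
The assertion on $\omega(a)$ then follows from Theorem \ref{rsw}.
\end{proof}

\section{Blowups and logarithmic differentials}\label{blowup}

In this section $k$ is algebraically closed, $X$ is a smooth variety of dimension $d+1\geq2$, and $D$ is a divisor with simple normal crossings.
We call a homogeneous polynomial {\it non-singular} if it and its partial derivatives have no common zero other than the origin.

\begin{defn}\label{type}
Let $x$ be a closed point in the smooth locus of $D$.
Let $\kappa\geq2$, $w\geq1$ and $M>\kappa w$ be integers.
We say that a rational function $h$ on $X$ {\it has type $(M,\kappa,w)$ at $x$} if there exist
a regular system of parameters $y_1,\ldots,y_d,s$ of $\mo_{X,x}$, with $s$ a local equation of $D$,
and a homogeneous polynomial $H_0\in k[Y_1,\ldots,Y_d,Z]$ of degree $\kappa$, such that the following hold.
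\begin{enumerate}
\item
The function $s^Mh-H_0(y_1,\ldots,y_d,s^w)$ belongs to the ideal of $\mo_{X,x}$ generated by the monomials $y^\alpha s^\beta$ of weight $w|\alpha|+\beta>\kappa w$.
\item
The polynomials $H_0(Y,Z)\in k[Y,Z]$ and $H_0(Y,0)\in k[Y]$ are non-singular.
\item
The integer $M-\kappa w$ is prime to $p$. If $w\geq2$, then $\kappa$ is also prime to $p$.
\end{enumerate}
\end{defn}

\begin{lem}\label{resolution}
Assume that $h$ has type $(M,\kappa,w)$ at $x$.
Then there is a sequence of blowups $\pi_i:X_i\to X_{i-1}$ $(1\leq i\leq w)$, with $X_0=X$, having the following properties.
We write $E_i$ for the exceptional divisor of $\pi_i$ and $D^{(i)}$ for the pullback of $D$ to $X_i$,
and we put $R_0=MD$ and $R_i=\pi_i^*R_{i-1}-\kappa E_i$.
\begin{enumerate}
\item
The center of $\pi_i$ is a closed point above $x$ in the smooth locus of $D^{(i-1)}$.
The divisor $D^{(i)}$ is reduced and has simple normal crossings, and the multiplicity of $E_i$ in $R_i$ is $M-i\kappa$.
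\item
On a neighborhood of the fiber of $X_w\to X$ over $x$, the form $dh$ is a nowhere vanishing section of $\Omega^1_{X_w}(\log D^{(w)})(R_w)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $w$. We put $H=s^Mh$.
A monomial of weight $>\kappa w$ has degree $>\kappa$.
So $H$ has order $\kappa$ at $x$, and its initial form $G$ is $H_0(Y,Z)$ if $w=1$ and $H_0(Y,0)$ if $w\geq2$.
Let $\pi_1$ be the blowup at $x$, so that $E_1=\pp^d$ with homogeneous coordinates $Y_1,\ldots,Y_d,Z$.
Near $E_1$, the function $h$ is a section of $\mo(R_1)$, and hence $dh$ is a section of $\Omega^1_{X_1}(\log D^{(1)})(R_1)$.
We determine its zeros on $E_1$.

First we consider a point of $E_1$ with $Z=0$. We may assume that $Y_1\neq0$ there.
We use the coordinates $y_1$, $y'_i=y_i/y_1$ $(i\geq2)$ and $s'=s/y_1$, and put $H'=H/y_1^\kappa$.
Then $y_1^{M-\kappa}s'^M$ is a local equation of $R_1$, and
$$
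y_1^{M-\kappa}s'^M\,dh=dH'-H'\cdot\bigl((M-\kappa)\dlog y_1+M\dlog s'\bigr).
$$
At a zero of this form, $(M-\kappa)H'$, $MH'$ and all $\partial H'/\partial y'_i$ vanish.
By condition 3 in Definition \ref{type}, at least one of $M-\kappa$ and $M$ is prime to $p$.
The restriction of $H'$ to $y_1=s'=0$ is $H_0(1,y'_2,\ldots,y'_d,0)$.
So a zero would be a singular point of the hypersurface $H_0(Y,0)=0$, and there is none.

Next we consider the chart $Z\neq0$, with coordinates $y'_i=y_i/s$ and $s$. We put $H'=H/s^\kappa$.
Then $H'|_{E_1}=G(y',1)$ and
$$
s^{M-\kappa}\,dh=dH'-(M-\kappa)H'\dlog s.
$$
At a zero on $E_1$, the function $(M-\kappa)G(y',1)$ and all partial derivatives of $G(y',1)$ vanish.
If $w=1$, there is no such point, since $M-\kappa$ is prime to $p$ and $H_0$ is non-singular.
This proves the lemma for $w=1$.

If $w\geq2$, then $G(y',1)=H_0(y',0)$ is homogeneous of degree prime to $p$.
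By Euler's identity and condition 2, the only possible zero is the origin $x_1$ of the chart.
It lies in the smooth locus of $D^{(1)}$, and $R_1=(M-\kappa)D^{(1)}$ near it.
We have
$$
s^{-\kappa}H_0(y,s^w)=H_0(y',s^{w-1}),\qquad s^{-\kappa}y^\alpha s^\beta=y'^\alpha s^{\beta+|\alpha|-\kappa}.
$$
When the $y'_i$ are given weight $w-1$, the last monomial has weight $w|\alpha|+\beta-\kappa$.
Thus $h$ has type $(M-\kappa,\kappa,w-1)$ at $x_1$, and we conclude by the induction hypothesis.
\end{proof}

\begin{lem}\label{chern}
Assume that $X$ is projective.
Let $\pi:X'\to X$ be the blowup at a closed point in the smooth locus of $D$, with exceptional divisor $E$.
For a divisor $R$ on $X$ and an integer $\kappa$, we put $D'=\pi^*D$ and $R'=\pi^*R-\kappa E$.
Then
$$
\deg c_{d+1}\bigl(\Omega^1_{X'}(\log D')(R')\bigr)=\deg c_{d+1}\bigl(\Omega^1_X(\log D)(R)\bigr)-\kappa(\kappa-1)^d.
$$
\end{lem}
\begin{proof}
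The product of $E$ with the pullback of a class of positive codimension is zero.
By \cite[Example 15.4.2]{F}, we have $c(\Omega^1_{X'})=\pi^*c(\Omega^1_X)\cdot(1-E)(1+E)^{d+1}$.
The residue sequence gives $c(\Omega^1_X(\log D))=c(\Omega^1_X)\prod_i(1-D_i)^{-1}$, and similarly on $X'$.
If $D_1$ is the component containing the center, its strict transform $\widetilde D_1$ satisfies $1-\widetilde D_1=(1-\pi^*D_1)(1+E)$.
Therefore
$$
c\bigl(\Omega^1_{X'}(\log D')\bigr)=\pi^*c\bigl(\Omega^1_X(\log D)\bigr)\cdot(1+E)^d.
$$
For a vector bundle $\mathcal E$ of rank $d+1$, we have $c_{d+1}(\mathcal E(R'))=\sum_ic_i(\mathcal E)R'^{\,d+1-i}$.
So the top Chern class changes by
$$
\sum_{i=0}^d\binom diE^i(-\kappa E)^{d+1-i}=-\kappa(1-\kappa)^dE^{d+1}.
$$
Since $\deg E^{d+1}=(-1)^d$, we obtain the formula.
\end{proof}

\section{Towers over the affine line}\label{line}

\begin{defn}\label{conductors}
Let $c\geq1$ be an integer prime to $p$ and $\epsilon\geq0$ an integer.
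We say that a continuous character $\rho_0:\pi_1(\aff^1_k)\to\zp$ {\it has growth $(c,\epsilon)$} if,
for every $n\geq1$, the Swan conductor of $\rho_0\bmod p^n$ at infinity is $c(p^{n+\epsilon}-1)$.
\end{defn}

\begin{lem}\label{teich}
The character of $\pi_1(\aff^1_{\ff_p})$ defined by the Witt vector $[T^p+T^{p-1}]-[T^p]$ has growth $(1,0)$.
\end{lem}
\begin{proof}
Modulo $p$ it is the Artin--Schreier character of $T^{p-1}$, whose Swan conductor is $p-1$.
Let $n\geq2$, and let $a$ be the image of the Witt vector in $W_n(\ff_p[T])$.
It lies in $\fil_{p^n}$ at infinity, and
$$
\omega(a)=-(T^p+T^{p-1})^{p^{n-1}-1}\,T^{p-2}\,dT
$$
has logarithmic pole order $p^n-1>p^{n-1}$. We apply Lemma \ref{nonoptimal}.
\end{proof}

For the second tower we use Igusa's description of the ramification of Igusa curves
(\cite{I}, see also \cite[\S\S12.6--12.9]{KM}).
Consider the universal elliptic curve over a modular curve of full level $\geq3$ prime to $p$.
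Over the ordinary locus, its first $p$-adic \'etale cohomology defines a character $\alpha$ with values in $\zp^\times$.
This character is unramified at the cusps.
At each supersingular point, the covering defined by $\alpha\bmod p^j$ is totally ramified with group $(\zz/p^j)^\times$,
and for $\sigma\neq1$ in this group and a uniformizer $\varpi$ of the covering we have
\begin{equation}\label{igusa}
\ord(\sigma\varpi-\varpi)=p^{2v_p(\sigma-1)}.
\end{equation}

\begin{lem}\label{abelian}
Let $\epsilon=0$ if $p$ is odd and $\epsilon=1$ if $p=2$.
There exist a finite field $k$ and an abelian scheme $A$ over $\aff^1_k$ with ordinary fibers such that $\rho_A$ has growth $(p+1,\epsilon)$.
\end{lem}
\begin{proof}
We take a component of the compactified modular curve of full level $3$ or $4$, prime to $p$.
Over a suitable finite field $k$ it is $\pp^1_k$, and the set $S$ of cusps and supersingular points consists of rational points.
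We put $B=\pp^1_k\setminus S$.
Let $\beta:\pi_1(B)\to\zp$ be the composite of $\alpha$ with $\zp^\times\to\zp^\times/(\text{torsion})\cong\zp$.

By (\ref{igusa}), the lower ramification group of index $u$ at a supersingular point is the image of $1+p^i\zp$ for $p^{2i-2}\leq u\leq p^{2i}-1$.
The map $\zp^\times\to\zz/p^n$ which defines $\beta\bmod p^n$ is nontrivial on $1+p^{n+\epsilon}\zp$ and trivial on $1+p^{n+\epsilon+1}\zp$.
So the Swan conductor of $\beta\bmod p^n$ at every supersingular point is
$$
r_n=\sum_{i=1}^{n+\epsilon}\frac{p^{2i}-p^{2i-2}}{(p-1)p^{i-1}}=\frac{(p+1)(p^{n+\epsilon}-1)}{p-1}.
$$

We choose a coordinate $x$ for which $\infty$ is supersingular, and put
$$
\pi(x)=x+\sum_{b\in S\setminus\{\infty\}}(x-b)^{-p}.
$$
Since $d\pi=dx$ and $\pi^{-1}(\infty)=S$, the map $\pi:B\to\aff^1_k$ is finite \'etale.
Its ramification index is $1$ at $\infty$ and $p$ at the other points of $S$.
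Let $A'$ be the Weil restriction along $\pi$ of the universal elliptic curve.
It is an abelian scheme over $\aff^1_k$ whose geometric fibers are products of ordinary elliptic curves.
Its first $p$-adic \'etale cohomology is the representation induced from $\alpha$.
Up to a sign character, the determinant of this representation is the composite of $\alpha$ with the transfer.
Hence $\rho_{A'}$ is the corestriction of $\beta$.

Let $K$ be the completed local field of $\aff^1_k$ at infinity, and $L_b$ that of $B$ at $b\in S$.
By local class field theory, $\rho_{A'}\bmod p^n$ corresponds to the character of $K^\times$ which is the sum of the restrictions of the characters of the $L_b^\times$ defined by $\beta\bmod p^n$.
The term for $b=\infty$ has Swan conductor $r_n$, because $L_\infty=K$.
For $b\neq\infty$ we have
$$
1+\mathfrak m_K^{r_n}\subset1+\mathfrak m_{L_b}^{pr_n}\subset1+\mathfrak m_{L_b}^{r_n+1},
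$$
so the corresponding term has Swan conductor $<r_n$.
Thus $\rho_{A'}\bmod p^n$ has Swan conductor $r_n$.
Pullback by $T\mapsto T^{p-1}$ multiplies Swan conductors by $p-1$, so the pullback $A$ of $A'$ has the required property.
\end{proof}

\section{Euler characteristics and point counts}\label{euler}

We prove Theorems \ref{main} and \ref{main surface} in the following form, which applies to both towers of Section \ref{line}.
By a {\it sum of pullbacks} of $\rho_0:\pi_1(\aff^1_k)\to\zp$ on a $k$-variety $U$, we mean a character $\sum_jc_j\,g_j^*\rho_0$,
where the sum is finite, the $c_j$ are positive integers and the $g_j:U\to\aff^1_k$ are regular functions.

\begin{thm}\label{general}
Assume that $\rho_0:\pi_1(\aff^1_k)\to\zp$ has growth $(c,\epsilon)$.
For $n\geq1$, we put $q=p^{n+\epsilon}$ and $m=c(q-1)$.
\begin{enumerate}
\item
Let $d\geq1$ and let $P\in k[T_1,\ldots,T_d]$ be nonzero.
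Let $\nu(q)$ be the number of zeros of $P$ in $(\ff_q^\times)^d\subset\bar k^d$.
Then there exist an integer $N$ and a tower $\rho$ over $\aff^{d+1}_k$, which is a sum of pullbacks of $\rho_0$, such that for every $n\geq1$
$$
(-1)^{d+1}e_n(\rho)=(Nm-1)^{d+1}-(p+1)p^{d+1}c^d\bigl((q-1)^d+\nu(q)\bigr).
$$
\item
Let $C$ be a smooth projective geometrically connected curve over $\ff_p$.
Then there exist an effective divisor $\Delta\neq0$ on $C$ with complement $C^\circ$, an integer $N$, a periodic function $\delta$,
and a tower $\rho$ over $C^\circ_k\times\aff^1_k$, which is a sum of pullbacks of $\rho_0$, such that for every $n\geq1$
$$
e_n(\rho)=(Nm)^2\deg\Delta-(Nm-1)\chi_c(C^\circ)-2\,\#C(\ff_q)+\delta(n).
$$
\end{enumerate}
\end{thm}

A sum of pullbacks of the tower in Lemma \ref{teich} is of Teichm\"uller type.
A sum of pullbacks $\sum_jc_j\,g_j^*\rho_A$ of the tower in Lemma \ref{abelian} is the character attached to the abelian scheme $\prod_j(g_j^*A)^{c_j}$, so it is of Igusa type.
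Hence Theorem \ref{general} implies Theorem \ref{main} (with $Nc$ in place of $N$) and Theorem \ref{main surface}.

\begin{proof}[Proof of Theorem \ref{general}]
In each case we choose $c_j$ and $g_j$ independently of $n$, with $g_j$ having a pole of order at most $N$ along a smooth divisor $D$ at infinity.
We then fix $n$, extend scalars to $\bar k$, and put $M=Nm$ and $h=\sum_jc_jg_j^m$.
Proposition \ref{formula} below computes $e_n(\rho)$ from the types of $h$ at the points of
$$
\Sigma=\{x\in D\mid\text{the section $h|_D$ of $\mo(MD)|_D$ vanishes to order $\geq2$ at $x$}\}.
$$
It also shows that $\rho\bmod p$ is wildly ramified along $D$, so that the coverings defined by $\rho$ are geometrically connected.
Thus our task is to determine $\Sigma$ and these types.

\medskip
1. We put $\kappa=p+1$ and $r=p\kappa$.
We take an integer $N\equiv1\bmod p$ with $N>4r$ and $N\geq r+\kappa c\deg P$.
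Let $x_0,\ldots,x_d$ be the coordinates of $\aff^{d+1}$, with indices read modulo $d+1$.
We put
$$
s=1/x_0,\qquad t_i=x_i/x_0,\qquad u=s^rP(t_1^c,\ldots,t_d^c)^\kappa+s^{2r}.
$$
By the choice of $N$, the functions
$$
g_0=x_0^N(1+u),\qquad g_i=x_i^N\quad(1\leq i\leq d),\qquad g'_i=x_i^{N-p}x_{i+1}^p\quad(0\leq i\leq d)
$$
are polynomials of degree $N$. We define
$$
\rho=\sum_{i=0}^d\bigl(g_i^*\rho_0+(p-1)\,g_i'^*\rho_0\bigr).
$$
Let $D$ be the hyperplane at infinity of $X=\pp^{d+1}$. We have
$$
h=\Phi(x_0^m,\ldots,x_d^m)+x_0^M\bigl((1+u)^m-1\bigr),
\qquad
\Phi(z)=\sum_{i=0}^dz_i^{N-p}(z_i-z_{i+1})^p,
$$
and $h|_D$ is the homogeneous polynomial $\Phi(x_0^m,\ldots,x_d^m)$.
Its partial derivative with respect to $x_i$ is
$$
m\,x_i^{m(N-p)-1}(x_i^m-x_{i+1}^m)^p.
$$
So at a point of $\Sigma$, the condition $x_i\neq0$ implies $x_{i+1}^m=x_i^m$.
Since some coordinate is nonzero, all the $x_i^m$ are equal.
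Conversely, every such point lies in $\Sigma$. Thus
$$
\Sigma=\{(1:\zeta_1:\cdots:\zeta_d)\mid\zeta\in\mu_m^d\}.
$$

\begin{claim}\label{two types}
At the point of $\Sigma$ given by $\zeta\in\mu_m^d$, the function $h$ has type $(M,\kappa,p)$ if $P(\zeta^c)\neq0$, and type $(M,\kappa,2p)$ if $P(\zeta^c)=0$.
\end{claim}
\begin{proof}
The functions $y_i=t_i^m-1$ $(1\leq i\leq d)$ and $s$ form a regular system of parameters at the point.
We put $y_0=y_{d+1}=0$.
We have $(1+y_i)^{N-p}\equiv1+y_i\bmod y_i^2$ and $\sum_{i=0}^d(y_i-y_{i+1})^p=0$.
Hence
$$
s^Mh\equiv Q(y)+mu\mod(y_1,\ldots,y_d)^{\kappa+1}+(u^2),
\qquad
Q(y)=\sum_{i=1}^dy_i(y_i-y_{i+1})^p.
$$
The partial derivatives $(y_i-y_{i+1})^p$ of $Q$ vanish simultaneously only at the origin.
So $Q(Y)$ and $Q(Y)+\lambda Z^\kappa$ are non-singular for every $\lambda\neq0$.

If $P(\zeta^c)\neq0$, we take $w=p$, so that $\kappa w=r$.
Then $u\equiv P(\zeta^c)^\kappa s^r$ modulo terms of weight $>r$, and we take $H_0=Q(Y)+mP(\zeta^c)^\kappa Z^\kappa$.

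If $P(\zeta^c)=0$, we take $w=2p$, so that $\kappa w=2r$.
The function $P(t_1^c,\ldots,t_d^c)$ does not involve $s$, so it lies in the ideal $(y_1,\ldots,y_d)$.
Then the first term of $u$ has weight $\geq3r$, and we take $H_0=Q(Y)+mZ^\kappa$.

In both cases $\kappa$ and $M-\kappa w\equiv m\bmod p$ are prime to $p$.
\end{proof}

The $c$-th power map $\mu_m^d\to(\ff_q^\times)^d$ is surjective with kernel of order $c^d$.
So $\Sigma$ has $c^d(q-1)^d$ points, and $c^d\nu(q)$ of them are of the second type.
Since $\Omega^1_{\pp^{d+1}}(\log D)\cong\mo(-1)^{\oplus(d+1)}$, Proposition \ref{formula} gives
$$
(-1)^{d+1}e_n(\rho)=(M-1)^{d+1}-rp^d\bigl(c^d(q-1)^d+c^d\nu(q)\bigr).
$$
This is assertion 1.

\medskip
2. We first choose two functions on $C$.
We use the standard device of adding $p$-th powers to make a map \'etale, cf.\ \cite{Ke}.

\begin{claim}\label{functions}
There exist an effective divisor $\Delta\neq0$ on $C$, an integer $N\geq5$ with $Nc\equiv-1\bmod p$, and $t,t'\in\ff_p(C)$ such that
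\begin{enumerate}
\item[(a)] the pole divisors of $t$ and $t'$ are $\Delta$ and $(N-1)\Delta$,
\item[(b)] $dt$ and $dt'$ have no zero on $C^\circ=C\setminus\Delta$,
\item[(c)] the morphism $\varphi=(t^c,t'^c):C^\circ\to\aff^2_{\ff_p}$ is birational onto its image.
\end{enumerate}
\end{claim}
\begin{proof}
We take $t_0\in\ff_p(C)$ with $dt_0\neq0$, and a reduced divisor $S$ containing the poles of $t_0$ and the zeros of $dt_0$.
For large $j$, the Riemann--Roch theorem gives a function $f$ with pole divisor $jS$, and $t=t_0+f^p$ has pole divisor $\Delta=pjS$.
The form $dt=dt_0$ has no zero on $C^\circ$.

We take a closed point $x\in C^\circ$ with $t(x)\neq0$ and a generator $\theta$ of the multiplicative group of its residue field.
Taking the degree of $x$ large, we may assume that $\theta^c$ generates the residue field over $\ff_p$.
Let $Z$ be the finite set of closed points of $C^\circ$ with the same image as $x$ under $t^c$.
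For every large $N$, the Riemann--Roch theorem gives a function $f'$ with pole divisor $(N-1)jS$ and with any prescribed values on $Z$.
Since the residue fields are perfect, we can arrange that $t'=t+f'^p$ takes the value $\theta$ at $x$ and $0$ at the other points of $Z$.
We take $N\geq5$ in the required congruence class. Then (a) and (b) hold.

The morphism $\varphi$ is finite, and it is unramified at $x$.
The point $x$ is the only point above $\varphi(x)$, and the two points have the same residue field.
By Nakayama's lemma, $\varphi$ is a closed immersion over a neighborhood of $\varphi(x)$. This proves (c).
\end{proof}

Let $V=\spec_C\bigoplus_{i\geq0}\mo_C(i\Delta)z^i$.
It is a line bundle over $C$, and its restriction to $C^\circ$ is $C^\circ\times\aff^1$ with fiber coordinate $z$.
Let $X$ be the ruled surface obtained by adding the section $D\cong C$ at infinity. We have $\mo(D)|_D\cong\mo_C(\Delta)$.
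By (a), the functions
$$
g_1=tt'z^N+tz^{N-1},\qquad g_2=z^N,\qquad g_3=tz^N,\qquad g_4=t'z^N+z^{N-1}
$$
are sections of $\mo_X(ND)$. We define a character on $V_k$ by
$$
\rho=g_1^*\rho_0+g_2^*\rho_0+(p-1)\,g_3^*\rho_0+(p-1)\,g_4^*\rho_0.
$$
With $s=1/z$, we have
$$
h=s^{-M}(t^m-1)\bigl((t'+s)^m-1\bigr).
$$
So $h|_D$ is the section $(t^m-1)(t'^m-1)$ of $\mo_C(M\Delta)$.
It has no zero on $\Delta$ by (a), and each factor has only simple zeros on $C^\circ$ by (b). Thus
$$
\Sigma=\{x\in C^\circ\mid t(x)^m=t'(x)^m=1\}=\varphi^{-1}\bigl((\ff_q^\times)^2\bigr).
$$
At a point of $\Sigma$ we take the parameters $y=t^m-1$ and $s$.
The initial form of $s^Mh$ is $H_0=Y(\lambda Y+\lambda'Z)$ with $\lambda\lambda'\neq0$.
Since $M\equiv-Nc\equiv1\bmod p$, the integer $M-2$ is prime to $p$.
So $h$ has type $(M,2,1)$ there.

Let $\xi=\rho\bmod p^n$.
We have $\deg c_2(\Omega^1_X(\log D))=\chi_c(V)=\chi_c(C)$, $(K_X+D)\cdot D=-\chi_c(C)$ and $D^2=\deg\Delta$.
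So Proposition \ref{formula} gives
$$
\chi_c(V,\ml_\xi)=M^2\deg\Delta-(M-1)\chi_c(C)-2\,\#\Sigma.
$$
On the fiber of $V$ over a geometric point of $\Delta$, the function $g_1$ is a nonzero monomial of degree $N$, and $g_2$, $g_3$, $g_4$ vanish.
Since $N$ is prime to $p$, the restriction of $\xi$ to this fiber has Swan conductor $M$ at infinity.
Its Euler characteristic is $1-M$ by the Grothendieck--Ogg--Shafarevich formula.
Removing these fibers, we get
$$
\chi_c(C^\circ\times\aff^1,\ml_\xi)=M^2\deg\Delta-(M-1)\chi_c(C^\circ)-2\,\#\Sigma.
$$
By (c), there is a finite Galois stable subset of $C(\overline\ff_p)$ outside of which $\varphi$ is defined and injective with values in $\gm^2$.
A point outside this subset belongs to $\Sigma$ if and only if it is $\ff_q$-rational.
For each point inside it, both conditions are periodic in $n$.
Hence $\#\Sigma-\#C(\ff_q)$ is periodic, which proves assertion 2.
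\end{proof}

\begin{prop}\label{formula}
Assume that $k$ is algebraically closed.
Let $X$ be a smooth projective variety of dimension $d+1\geq2$, $D$ a smooth irreducible divisor and $U=X\setminus D$.
Let $\xi_0\in H^1(\aff^1_k,\zz/p^n)$ have Swan conductor $m$ at infinity, and let $N\geq1$ be an integer such that $M=Nm$ is prime to $p$.
For finitely many $c_j\in\zz$ and $g_j\in H^0(X,\mo(ND))$, we put
$$
\xi=\sum_jc_j\,g_j^*\xi_0\in H^1(U,\zz/p^n),\qquad h=\sum_jc_jg_j^m\in H^0(X,\mo(MD)).
$$
Assume that the set $\Sigma$ of points of $D$ at which $h|_D$ vanishes to order $\geq2$ is finite,
and that at each $x\in\Sigma$ the function $h$ has type $(M,\kappa_x,w_x)$ with $2\kappa_xw_x<N$.
Then the Swan conductor of $\xi$ along $D$ is $M$, and
$$
(-1)^{d+1}\chi_c(U,\ml_\xi)=\deg c_{d+1}\bigl(\Omega^1_X(\log D)(MD)\bigr)-\sum_{x\in\Sigma}w_x\kappa_x(\kappa_x-1)^d.
$$
\end{prop}
\begin{proof}
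We perform the blowups of Lemma \ref{resolution} at every point of $\Sigma$.
We obtain a morphism $\pi:X'\to X$ which is an isomorphism over $U$,
a reduced divisor $D'=\pi^*D$ with simple normal crossings, and a divisor $R'$ supported on $D'$.
Every multiplicity of $R'$ is either $M$ or of the form $M-i\kappa_x$ with $i\leq w_x$.
Since $2\kappa_xw_x<N\leq M$,
\begin{equation}\label{range}
\text{every multiplicity of $R'$ is greater than both $M-N$ and $M/p$.}
\end{equation}

The form $dh$ is a section of $\Omega^1_{X'}(\log D')(R')$ without zero on $D'$.
Above $\Sigma$ this is Lemma \ref{resolution}.
At a point of $D\setminus\Sigma$, we take a local equation $s$ of $D$ and put $H=s^Mh$.
Then $s^Mdh=dH-MH\dlog s$.
This does not vanish at the point, because $M$ is prime to $p$ and $H|_D$ has order $\leq1$ there.

We represent $\xi_0$ by $a\in W_n(k[T])$ as in Lemma \ref{polynomial}.
Then $\xi=\xi_b$ for
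$$
b=\sum_jc_j\,a(g_j)\in W_n(\Gamma(U,\mo_U)).
$$
Since $\pi^*D$ is reduced, each $g_j$ has a pole of order at most $N$ along every component of $D'$.
By the bound on the degrees of the components of $a$, each $a(g_j)$ lies in $\fil_M$ along every component of $D'$, and hence so does $b$.
Further,
$$
\omega(b)=\frac{\gamma_m}{m}\,dh+\eta,\qquad\eta=\sum_jc_j\sum_{i=1}^{m-1}\gamma_i\,g_j^{i-1}dg_j.
$$
The form $\eta$ is a section of $\Omega^1_{X'}(\log D')((M-N)D')$.
By (\ref{range}), it is a section of $\Omega^1_{X'}(\log D')(R')$ which vanishes on $D'$.
Therefore $\omega(b)$ is a section of $\Omega^1_{X'}(\log D')(R')$ without zero on $D'$.

By (\ref{range}) again, Corollary \ref{criterion} applies to $b$.
It shows that the Swan conductor along $D$ is $M$ and that
$$
(-1)^{d+1}\chi_c(U,\ml_\xi)=\deg c_{d+1}\bigl(\Omega^1_{X'}(\log D')(R')\bigr).
$$
By Lemma \ref{chern}, each of the $w_x$ blowups above $x$ lowers this Chern number by $\kappa_x(\kappa_x-1)^d$.
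\end{proof}

\begin{proof}[Proof of Corollary \ref{unstable}]
We take an ordinary elliptic curve $C$ over $\ff_p$, with Frobenius eigenvalues $\lambda$ and $\bar\lambda$.
We apply Theorem \ref{main surface} to $C$, or Theorem \ref{main} to the curve $Y\subset\gm^2$ defined by a Weierstrass equation of $C$.
The difference $\#Y(\ff_q)-\#C(\ff_q)$ is periodic in $n$.
So in both cases, writing $q=p^j$, the number $e_n(\rho)$ is the sum of
a polynomial in $q$, a periodic function, and a nonzero constant multiple of $\lambda^j+\bar\lambda^j$.

Suppose that $\chi_c(U_n)$ is stable.
By (\ref{en}), there is then an integer $r\geq1$ such that $\lambda^{ri}+\bar\lambda^{ri}$ is a Laurent polynomial in $p^{ri}$ for all large $i$.
Geometric progressions with distinct ratios are linearly independent, so $\lambda^r$ and $\bar\lambda^r$ are integral powers of $p$.
Their absolute value is $p^{r/2}$, and hence $p$ divides $\lambda^r+\bar\lambda^r$.
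This is impossible for an ordinary elliptic curve.

Thus we have unstable towers of both types over a surface and over $\aff^3$.
Taking the product of the base with an affine space preserves the type of a tower and does not change $\chi_c(U_n)$.
\end{proof}

\begin{rem}
We add two remarks on the scope of the results.
\begin{enumerate}
\item
Over a larger field, Theorem \ref{general}.1 is not limited to hypersurfaces.
Let $Y\subsetneq\gm^d$ be the closed subscheme defined by polynomials $P_0,\ldots,P_j$ over $\ff_p$,
and assume that $k$ contains an element $\tau$ transcendental over $\ff_p$.
Then $P=\sum_i\tau^iP_i$ satisfies $\nu(q)=\#Y(\ff_q)$ for every $q$.
\item
In all our examples, $\chi_c(U_n)$ satisfies a linear recurrence whose characteristic roots are Weil numbers.
We do not know whether this holds, for large $n$, for every tower of Teichm\"uller type or of geometric origin.
Theorem \ref{main} shows that a general formula of this kind would have to allow the Frobenius eigenvalues in the zeta function of every hypersurface in a torus.
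\end{enumerate}
\end{rem}

\end{document}
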